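# Localised modes are the only instabilities that a mesoscale structure can force on a directed network

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetric subgraph can carry localised eigenvectors, whose instabilities appear in every network that contains it. We prove a converse for directed networks, without assuming symmetry. Every subgraph whose inner nodes have degree $d$, and whose connecting nodes have smaller degree, has a strongly connected $d$-regular embedding in which all eigenvalues except the left or right localised ones lie arbitrarily close to $d$. If links must have unit weight, these eigenvalues can be confined to any neighbourhood of $d$ and the unit disc, and the radius one is optimal. For a meta-population model of delay-coupled delay oscillators, this gives a necessary and sufficient condition for a stable regular embedding to exist. Under explicit stability conditions on the surrounding nodes, we also find the exact minimum number of unstable modes over all balanced embeddings, for connecting nodes of any degree. An arbitrarily small violation of a symmetry can remove the guarantee of instability entirely.

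## 1. Introduction

Networks describe a complex system by recording which of its parts act on which. When the parts are identical, the stability of a homogeneous state often depends on the network only through the eigenvalues of one matrix [2]. This matrix is seldom known in full, so it is natural to ask what can be concluded from a small piece of it.

Symmetric subgraphs carry eigenvectors that vanish on the rest of the network [3]. Do, Höfener and Gross turned this fact into a statement about dynamics [1]. In a meta-population model, such localised eigenvectors cause instabilities at parameter values that do not depend on the surrounding network. Related uses of symmetry concern food webs [4] and cluster synchronisation [5].

Localisation is thus sufficient for a subgraph to force an instability. Whether it is necessary depends on which surroundings are allowed. Habermann et al. [6] distinguish motifs of the first kind, which fix an eigenvalue, from motifs of the second kind, which force an unstable eigenvalue without fixing it. They point out that eigenvalue interlacing makes the second kind ubiquitous for symmetric Jacobians.

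For unrestricted surroundings, control theory gives the opposite answer. A compensator can move every controllable and observable eigenvalue [7, 8], and stabilising compensators can have integer coefficients [9]. However, compensators use gains of either sign and any size, whereas a network offers only nonnegative links between nodes with prescribed dynamics.

Nonnegativity does restrict spectra. Boyle and Handelman [10] characterised the nonzero spectra of primitive matrices, and Kim, Ormes and Roush [11] settled the integer case. The submatrix theorem of [10] can place a given block inside such a matrix, but it neither insulates the inner nodes of the block nor controls degrees. Methods for designing Laplacian spectra [12–14] choose the whole network, including the part that we must leave untouched.

The aim of this paper is to decide the question for the directed networks of [1]. Our main result is that a suitable residual graph removes every instability that is not localised, provided the uniform mode is stable. Theorem 1 states the spectral result, and Theorem 2 gives the dynamical result with its precise hypotheses.

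In Sec. 2 we define the eigenvalues that a subgraph fixes. In Sec. 3 we construct residual graphs that move all others. Sec. 4 treats the meta-population model, Sec. 5 gives two examples, and Sec. 6 discusses the scope of the results.

## 2. Fixed and mobile topological eigenvalues

A network is a nonnegative matrix $A$, where $A_{ij}$ is the weight of the link from $j$ to $i$. Row sums are in-degrees and column sums are out-degrees. The network is *balanced* if these agree at each node. It is *simple* if it has no loops and all links have weight 1. A connected balanced network is strongly connected. We write $1$ for the identity matrix and $J$ for the all-ones matrix.

As in [1], a *motif* is a connected network $H$ divided into inner nodes $I$ and a nonempty set $C$ of connecting nodes. An *embedding* is a network that contains $H$ as an induced subnetwork and whose residual nodes have no links with $I$.

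The motif has *inner degree* $d>0$ if all inner nodes have in- and out-degree $d$. It is a *$d$-motif* if, in addition, the connecting nodes have in- and out-degrees below $d$ within $H$. An embedding is *regular* if it is strongly connected and all its degrees equal $d$.

For inner degree $d$, the spectral radius satisfies $\rho(H_{II})<d$. For a $d$-motif, $\rho(H)<d$. Otherwise some strongly connected class would have all its internal row and column sums equal to $d$. It would then be cut off from $C$.

The following definitions apply to any square matrix $H$ with indices $I\cup C$. Let $\mathcal N$ and $\mathcal N'$ be the largest $H$-invariant spaces of column vectors and of row vectors that vanish on $C$. The annihilator $\mathcal V$ of $\mathcal N'$ is the smallest invariant space containing the unit vectors $e_j$, $j\in C$. Let $H_*$ be the map induced on $\mathcal V/(\mathcal V\cap\mathcal N)$, and put

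$$\Phi(c)=\frac{\det(c-H)}{\det(c-H_*)},\qquad f(z)=\prod_{\Phi(c)=0}(1-cz). \tag{1}$$

We call the roots of $\Phi$ *fixed* and the eigenvalues of $H_*$ *mobile*, always counting multiplicity. This is Kalman's decomposition, and the next lemma is standard [7].

**Lemma 1.**

(i) A number $c$ is fixed if and only if it has a right or left eigenvector that vanishes on $C$.

(ii) Let $A$ be any complex matrix whose rows and columns indexed by $I$ are those of $H$, padded with zeros. If all other indices count as connecting, then $A$ has the same $\Phi$. In particular, $\Phi$ divides $\det(c-A)$.

(iii) Let $M(z)=1-zH-K(z)$ have $\det M\not\equiv0$, where $K$ is supported on $C\times C$ and is analytic at $z_0\ne0$. Then $\det M/f$ is analytic at $z_0$. It vanishes there if and only if some entry of $M^{-1}$ in $C\times C$ has a pole there.

*Proof.* The polynomial $\Phi$ is the product of the characteristic polynomials of $H$ on $\mathcal V\cap\mathcal N$ and on $\mathcal N'$. An eigenvector in $\mathcal N$ either lies in $\mathcal V$ or survives in the quotient by $\mathcal V$, which is dual to $\mathcal N'$. This gives (i). The matrices $A$ and $H$ act identically on row and column vectors supported on $I$, which gives (ii).

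For (iii), note that $K$ maps into $\mathcal V$ and annihilates $\mathcal N$. Hence $\det M=f\det M_*$, where $M_*=1-zH_*-UKV$, and $U,V$ are induced by inclusion of, and restriction to, the coordinates in $C$. The $C\times C$ block of $M^{-1}$ is $VM_*^{-1}U$. A pole therefore implies $\det M_*(z_0)=0$.

Conversely, $H_*$ has no left eigenvector that annihilates $U$ and no right eigenvector annihilated by $V$. Near $z_0$ there are therefore analytic matrices with $M_*X+UY=1=X'M_*+Y'V$. Then

$$M_*^{-1}=X'+Y'VX+Y'(VM_*^{-1}U)Y.$$

If the block has no pole, $M_*(z_0)$ is invertible. ∎

By (ii), the mobile eigenvalues of an embedding $A$ are the roots of $\det(c-A)/\Phi(c)$. The localised eigenvalues of [1] are fixed. We now show that nothing else is.

**Theorem 1.** Let $H$ be a $d$-motif, and let $S\subset\mathbb C$ be any open set containing $d$.

(a) There is a regular embedding whose mobile eigenvalues all lie in $S$.

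(b) If also $0\in S$, no loops need to be added.

(c) Suppose that $d\ge2$ and the entries of $H$ are integers, and that $S$ contains the closed unit disc. Then all added links can be given weight 1, and no loops need to be added. In particular, a simple motif has a simple embedding of this kind.

The radius in (c) is optimal, by a classical integrality argument. Given $r<1$, choose $m$ and $\varepsilon\in(0,1)$ with $r^m(d+1)<1$ and $\varepsilon(d+\varepsilon)^m<1$. Suppose that a simple $d$-regular network has its spectrum in $\{|c|\le r\}\cup\{|c-d|<\varepsilon\}$. The integer matrix $A^m(A-d)$ then has spectral radius below 1, so it is nilpotent. Thus $A$ has only the eigenvalues $0$ and $d$, contradicting $\operatorname{tr}A=0$. So (c) fails with radius $r$ for any simple motif without fixed eigenvalues, such as a single node.

## 3. Engineering the residual graph

We work with $z=1/c$. The entry $[(1-zA)^{-1}]_{ij}$ is the generating function of walks from $j$ to $i$. By the Schur complement formula, a set of nodes with adjacency matrix $B$ can be eliminated from $\det(1-zA)$. This extracts a factor $\det(1-zB)$ and replaces the walks through the set by their generating functions. Polynomial presentations of this kind are standard in symbolic dynamics [11].

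In Secs. 3.1 and 3.2, $d\ge2$ is an integer and $\mathbb K$ is either $\mathbb Z$ or $\mathbb R$. An addition of nodes is *admissible* if its links are not loops, their weights lie in $\mathbb K\cap(0,1]$, and each new node has at most $d$ links in each direction.

### 3.1. Building blocks

We first realise polynomials by acyclic *wires*.

**Lemma 2.** For $1<\Theta<d$ and $q\ge1$ there is an $s_0$ with the following property. Take at most $q$ source nodes and at most $q$ target nodes. For each source $j$ and target $i$, prescribe a polynomial

$$P_{ij}=\sum_{k\ge s_0}a_kz^k,\qquad a_k\in\mathbb K,\quad 0\le a_k\le\Theta^k. \tag{2}$$

Then there is an admissible acyclic addition through which the walks from $j$ to $i$ have generating function $P_{ij}$. It uses at most one link out of each source and at most one link into each target.

*Proof.* Base-$d$ expansion writes $a_k$ as a sum of at most $dk$ terms. Each term is a power $d^t$ with $t\le k\log_d\Theta$, or a fractional part. For $d^t$, take a start node, $t$ layers of $d$ nodes and an end node, and join consecutive layers completely. This gives $d^t$ walks of length $t+1$. For a fractional part, take one link of that weight.

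Number all these pieces in order of increasing $k$. A piece belonging to $k$ receives a number $\ell\le q^2dk^2$. Use a binary prefix code whose $\ell$th word has length $2\lfloor\log_2\ell\rfloor+1$, such as the Elias code. Link each source to the root of the outward tree formed by the code words of its pieces. Give each target the corresponding inward tree.

Join each piece to its two leaves by paths that make the total length exactly $k$. This is possible when $k\ge k\log_d\Theta+4\log_2(q^2dk^2)+7$, which holds for all large $k$. ∎

We also need negative coefficients. Following an idea from positive realisation theory [15], we subtract them from a positive background.

The de Bruijn graph $\mathcal D$ has as nodes the words of length $m\ge2$ over $\{0,\dots,d-1\}$, with links $x_1\dots x_m\to x_2\dots x_my$. Since $\mathcal D^m=J$, we have $\det(1-z\mathcal D)=1-dz$. Put $\sigma=z+\dots+z^m$. The block of $z(1-z\mathcal D)^{-1}$ indexed by the constant words is

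$$\sigma 1+\frac{z^{m+1}}{1-dz}J.$$

Delete the $d$ loops at these words and call the result $B$. The determinant lemma and Woodbury's formula, together with $(1-dz)(1+\sigma)+dz^{m+1}=1-(d-1)\sigma$, give

$$\det(1-zB)=(1+\sigma)^{d-2}\beta,\qquad [(1-zB)^{-1}]_{1^m,0^m}=\frac{z^m}{\beta}, \tag{3}$$

where

$$\beta=(1+\sigma)\bigl(1-(d-1)\sigma\bigr)=1-\phi,\qquad \phi=(d-2)\sigma+(d-1)\sigma^2.$$

The node $0^m$ has room for one incoming link, and $1^m$ for one outgoing link.

The zeros of $1+\sigma$ lie on the unit circle. Moreover,

$$(1-z)\bigl(1-(d-1)\sigma\bigr)=1-dz+(d-1)z^{m+1}.$$

Fix $r'\in(1/d,1)$. By Rouché's theorem, for large $m$ the only zero of $\beta$ in $|z|\le r'$ is a simple positive zero $1/\theta$. Here $\theta<d$, and $\theta\to d$ as $m\to\infty$.

The polynomial $\phi$ has nonnegative coefficients, and those of $z^2$ and $z^3$ are positive. The coefficients $b_k$ of $1/\beta$ therefore satisfy, for some constants $C_1\ge C_2>0$,

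$$0\le b_k\le C_1\theta^k\quad(k\ge0),\qquad b_k\ge C_2\theta^k\quad(k\ge2).$$

**Lemma 3.** Fix such an $m$, a number $\Theta\in(\theta,d)$, and $s_0$. For each sufficiently large $s$ there is an $\eta>0$ with the following property. If $E=\sum_{k\ge s+2}E_kz^k\in\mathbb K[z]$ and $\sum|E_k|\theta^{-k}\le\eta$, then

$$\frac{z^s+E}{\beta}=P_0+z^{s_0}\,\frac{z^m}{\beta}\,P_1$$

for polynomials $P_0,P_1$ of the form (2).

*Proof.* Take $\eta=C_2\theta^{-s}/C_1$, and let $F=(z^s+E)/\beta$. The coefficients of $E/\beta$ vanish below degree $s+2$ and are bounded in modulus by $C_2\theta^{k-s}$. Hence, for large $s$, we have $0\le F_k\le2C_1\theta^{k-s}\le\theta^k$.

Let $P_0$ be the part of $F$ of degree below $L$, where $L>\deg(z^s+E)$. The polynomial

$$\beta(F-P_0)=z^s+E-P_0+\phi P_0$$

has no terms below degree $L$. It therefore equals the part of $\phi P_0$ of degree at least $L$. Its coefficients lie between zero and those of $\phi F$, which equal $F_k$ in these degrees. Divide it by $z^{m+s_0}$ to obtain $P_1$. Since $\theta<\Theta$, condition (2) holds for large $L$. ∎

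A *channel* from $j$ to $i$ realises this function. It consists of a wire $P_0$ from $j$ to $i$, a wire $P_1$ from $j$ to the node $0^m$ of a fresh copy of $B$, and a wire $z^{s_0}$ from $1^m$ to $i$.

### 3.2. Moving the mobile eigenvalues

The next lemma removes zeros from an annulus while barely changing the polynomial further inside. The correction by factors $1+a_jz^j$ is a known device from the theory of arithmetic power series [16].

**Lemma 4.** Let $0<r<r'<1$ and $\kappa>0$. Let $t_0$ be a real polynomial with $t_0(0)=1$ and no zeros on $|z|=r$. There are polynomials $w_k\in z^k\mathbb Z[z]$ such that $w_k\to0$ uniformly on $|z|\le r$, and such that $t_0+\kappa w_k$ has no zeros in $r\le|z|\le r'$ for large $k$.

*Proof.* Write $t_0=t_{\rm in}t_{\rm out}$, where both factors are real with constant term 1 and $t_{\rm in}$ contains precisely the zeros in $|z|<r$. Let $L_k$ be the Taylor polynomial of $\log t_{\rm out}$ of degree $k-1$, and set

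$$F_k=t_{\rm in}\,e^{L_k}\prod_{j\ge k}(1+a_jz^j).$$

The factor with index $j$ adds $a_j$ to the coefficient of $z^j$ and preserves the lower coefficients. We can thus choose real $a_j$ successively, with $|a_j|\le\kappa$, so that $F_k-t_0\in\kappa z^k\mathbb Z[[z]]$.

The product converges in the unit disc and tends to 1 uniformly on $|z|\le r'$ as $k\to\infty$. So $F_k\to t_0$ uniformly on $|z|\le r$, and for large $k$ it has no zeros in the annulus. A sufficiently long truncation of $(F_k-t_0)/\kappa$ is the required $w_k$. ∎

**Proposition 5.** Let $W$ be an $n\times n$ matrix over $\mathbb K$, with entries of any sign and connecting set $C$. Let $S$ be an open set containing the closed unit disc, the point $d$, and all mobile eigenvalues of $W$ of modulus at least $d$. Then there is an admissible addition after which all mobile eigenvalues lie in $S$. It adds at most one link in each direction at each node of $C$, and none at the other old nodes.

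*Proof.* The set $Z=\{0\}\cup\{1/c:c\notin S\}$ is a compact subset of the open unit disc. Call a zero or pole *bad* if it lies in $Z$.

We may assume that $p_0=\det(1-zW)/f$ has bad zeros. Their smallest modulus $r_0$ exceeds $1/d$. Choose $r'<1$ with $Z\subset\{|z|<r'\}$. Choose $m$ so large that $1/\theta<r_0$ and $\det(1-zB)$ has no bad zeros. Fix $\Theta\in(\theta,d)$, and take $s_0$ from Lemma 2 with $q=4n$.

Starting from $M_0=1-zW$, we construct matrices

$$M_\nu=1-z(W\oplus0_\nu)-K_\nu(z).$$

Each step adds one auxiliary node, which counts as connecting. The matrix $K_\nu$ is supported on the connecting nodes and vanishes at $z=0$. Its entries lie in $\mathbb K[z]$, apart from a denominator $\beta$ in the auxiliary rows. Thus $\beta^\nu$ times any minor of $M_\nu$ lies in $\mathbb K[z]$.

By Lemma 1, $p_\nu=\beta^\nu\det M_\nu/f$ has no bad poles. We shall ensure that each step removes at least one bad zero and creates none.

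*Choosing the entry.* Suppose that $p_\nu$ has a bad zero. By Lemma 1(iii), it is a pole of $(M_\nu^{-1})_{ji}$ for some connecting nodes $i,j$. Write this entry as $N/\chi$ in lowest terms, with $\chi(0)=1$.

The polynomial $\chi$ divides $\beta^\nu\det M_\nu$, whose constant term is 1. By Gauss's lemma $\chi\in\mathbb K[z]$. The entry has a Taylor series over $\mathbb K$, so $N\in\mathbb K[z]$ as well. By Lemma 1(iii), every bad zero of $\chi$ is a zero of $p_\nu$, and so has modulus at least $r_0$.

*Choosing the new polynomial.* Take $r\in(1/\theta,r_0)$ with $\beta\chi\ne0$ on $|z|=r$. As $s\to\infty$,

$$t_0=(\beta-z^s)\chi-z^{2s}N$$

converges uniformly to $\beta\chi$ on $|z|\le r$. Fix $s\ge s_0$ large enough for Lemma 3, and so large that $t_0$ has no zeros on $|z|=r$ and no bad zeros inside.

Since $\chi$ and $z^sN$ are coprime, there are $X,Y\in\mathbb K[z]$ and a constant $\kappa>0$ with

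$$X\chi+Yz^sN=\kappa.$$

Take $w=w_k$ from Lemma 4. For large $k$, the polynomial $t=t_0+\kappa w$ has no bad zeros. Since $r>1/\theta$, Cauchy's estimates show that for large $k$ both

$$Q_0=z^s-Xw,\qquad Q_1=z^s-Yw$$

are numerators allowed by Lemma 3.

*The step.* Define

$$M_{\nu+1}=\begin{pmatrix}M_\nu&-z^se_i\\[2pt]-(Q_1/\beta)\,e_j^{\mathsf T}&1-Q_0/\beta\end{pmatrix}.$$

The Schur complement formula gives

$$p_{\nu+1}=p_\nu\,\frac{(\beta-Q_0)\chi-z^sQ_1N}{\chi}=p_\nu\,\frac{t}{\chi}. \tag{4}$$

This removes at least one bad zero and creates none. The process ends after $\nu\le n$ steps.

*Realisation.* Each step needs one wire and two channels, on ordered pairs of nodes not used before. There are at most $4n$ sources and $4n$ targets, so one application of Lemma 2 builds all the wires. The resulting matrix $W'$ satisfies

$$\det(1-zW')/f=p_\nu\,\det(1-zB)^{2\nu}/\beta^\nu.$$

This has no bad zeros. Any mobile eigenvalue equal to zero also lies in $S$. ∎

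### 3.3. Closing the network

It remains to supply the missing degrees. If the final network is disconnected, we keep only the component containing the motif. By Lemma 1(ii), this discards only mobile eigenvalues.

**Proof of Theorem 1(c).** Since $\rho(H)<d$, Proposition 5 applies with $\mathbb K=\mathbb Z$. It gives a network $W'$ with degrees at most $d$. The numbers of missing incoming and outgoing links are equal, say to $\gamma$. Pair them arbitrarily.

The Kautz graph $\mathcal K$ has as nodes the words of length $m$ over $\{0,\dots,d\}$ in which adjacent letters differ. Its links shift words as in $\mathcal D$. It is simple and $d$-regular, and $\mathcal K^m+\mathcal K^{m-1}=J$. Since its trace is zero,

$$\det(1-z\mathcal K)=(1-dz)(1+z)^d.$$

Let $x$ and $x'$ be the first and last $m$ letters of the word $20101\dots$ of length $m+1$. There is a link $x\to x'$. No walk from $x'$ to $x$ is shorter than $m$, because $x$ starts with 2 and $x'$ contains no 2. The generating function of these walks is therefore

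$$G=\frac{z^m}{(1+z)(1-dz)}.$$

Deleting the link $x\to x'$ multiplies the determinant by $1+zG$ and changes $G$ to $G/(1+zG)$.

For each pair consisting of a missing link out of $j$ and a missing link into $i$, add a copy of this opened graph, with links $j\to x'$ and $x\to i$. The resulting network $A$ is $d$-regular.

Take a circle $|z|=r'<1$ that encloses $Z$ and $1/d$ and avoids the zeros of $f$. On it, $G\to0$ uniformly as $m\to\infty$. Hence

$$\frac{\det(1-zA)}{f}\longrightarrow\bigl[(1-dz)(1+z)^d\bigr]^\gamma\,\frac{\det(1-zW')}{f}.$$

Both sides are polynomials, so the convergence is also uniform inside the circle. The limit has no zeros on the compact set $Z$. Neither does the left side for large $m$. ∎

**The weighted closure.** Let a network $W$ have vectors $a,b\ge0$ of missing in- and out-degrees, with common sum $\gamma$. Add $L$ nodes, each with links of weight $b_j/L$ from $j$ and $a_i/L$ to $i$. Give each new node a loop of weight $d-\gamma/L$.

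Vectors supported on the new nodes with sum zero have eigenvalue $d-\gamma/L$. The other eigenvalues are those of

$$\begin{pmatrix}W&a\\ b^{\mathsf T}/L&d-\gamma/L\end{pmatrix}. \tag{5}$$

As $L\to\infty$, the mobile eigenvalues therefore approach $d$ and those of $W$.

Alternatively, spread the loop weight equally over links to the other new nodes. Then (5) is unchanged, and the remaining $L-1$ eigenvalues tend to 0.

**Proof of Theorem 1(a) and (b).** Rescale so that $d=1$. Call an embedding *open* if all degrees outside $I$ are below 1. The motif itself is open. For $0\le\alpha<1$, let $D_\alpha=\{c:|c-\alpha|<1-\alpha\}$.

Suppose that $W$ is open. Let $S'$ be an open set containing $\alpha$, $1$, and every mobile eigenvalue of $W$ outside $D_\alpha$. We claim that $W$ extends to an open embedding with all mobile eigenvalues in $S'$.

Choose $\alpha'\in S'\cap(\alpha,1)$ so close to 1 that the mobile eigenvalues outside $S'$ satisfy $|c-\alpha|<\alpha'-\alpha$. Let $\hat d$ be a large integer and $h=(\alpha'-\alpha)/\hat d$. Apply Proposition 5 over $\mathbb R$, with degree $\hat d$, to the matrix $(W-\alpha)/h$ and the set $(S'-\alpha)/h$. All nodes outside $I$ count as connecting. The set contains the closed unit disc when $\hat d$ is large.

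Multiply the result by $h$ and add $\alpha1$. New nodes have degrees at most $\alpha'<1$, and old degrees grow by at most $h$. This proves the claim. For $\alpha=0$ no loops are added.

For (b), use the claim with $\alpha=0$ and $S'=S$, followed by the closure without loops.

For (a), put $\alpha_j=1-(2/3)^j$, so that $\alpha_j\in D_{\alpha_{j+1}}$. Initially all eigenvalues lie in $D_{\alpha_0}$. The claim moves the mobile eigenvalues from $S\cup D_{\alpha_j}$ into $S\cup D_{\alpha_{j+1}}$. After finitely many steps $D_{\alpha_j}\subset S$, and the closure with loops completes the proof. ∎

## 4. Delay-coupled delay oscillators

### 4.1. The meta-population model

On a balanced network with degrees $d_i$, the model of [1, 17] has the following linearisation at its homogeneous steady state:

$$\dot x_i(t)=g'x_i(t-\tau)-(l'+kd_i)\,x_i(t)+k\sum_jA_{ij}x_j(t-\delta). \tag{6}$$

Here $g'$ and $l'$ are the sensitivities of growth and loss, $k>0$ is the coupling strength, and $\tau,\delta\ge0$ are delays. An *unstable mode* is a characteristic root in $\Omega=\{\operatorname{Re}\lambda\ge0\}$. The state is *stable* if there is none.

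For a $d$-regular network, the characteristic function is the product, over the eigenvalues $c$ of $A$, of

$$\Delta(\lambda,c)=\lambda+l'+kd-g'e^{-\lambda\tau}-kce^{-\lambda\delta}.$$

Let $u(c)$ count its zeros in $\Omega$. Thus $u(d)=0$ means that the uniform mode is stable. The condition $u(0)=0$ means that a node of degree $d$ is stable when its input is held constant.

**Theorem 2.** Let $H$ be a motif of inner degree $d$. Let $\mathcal P$ be a compact set of parameter values, and put $u_{\rm fix}=\sum_{\Phi(c)=0}u(c)$.

(a) Every balanced embedding has at least $u_{\rm fix}$ unstable modes.

(b) If $H$ is a $d$-motif and $u(d)=0$ on $\mathcal P$, then a single regular embedding has exactly $u_{\rm fix}$ unstable modes at every point of $\mathcal P$. It can be chosen simple if $H$ is simple, $d\ge2$ is an integer, and $l'+k(d-1)>|g'|$ on $\mathcal P$.

(c) Let the connecting nodes have arbitrary degrees. If $u(d)=u(0)=0$ on $\mathcal P$, then a single strongly connected, balanced, weighted embedding has exactly $u_{\rm fix}$ unstable modes at every point of $\mathcal P$.

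Every regular embedding has the eigenvalue $d$. Consequently, **a $d$-motif has a stable regular embedding if and only if $u(d)=0$ and $u(c)=0$ for every $c$ with a left or right eigenvector that vanishes on $C$.**

### 4.2. Persistence and regular embeddings

The characteristic matrix of (6) is

$$\Delta(\lambda,0)\,1-ke^{-\lambda\delta}\bigl[A-e^{\lambda\delta}\operatorname{diag}(d_i-d)\bigr].$$

Lemma 1(ii) applies to the matrix in brackets. The characteristic function is therefore $\prod_{\Phi(c)=0}\Delta(\lambda,c)$ times an entire function. This proves (a), which is the mechanism of [1].

The zeros of $\Delta$ in $\Omega$ are bounded, locally uniformly in $c$ and the parameters. Hence the set $S$ of those $c$ for which $u(c)=0$ throughout $\mathcal P$ is open. Theorem 1(a) now gives the first assertion of (b).

A zero in $\Omega$ requires $l'+kd\le|g'|+k|c|$. The inequality in (b) thus puts the closed unit disc in $S$, and Theorem 1(c) gives the second assertion. ∎

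### 4.3. Connecting nodes of arbitrary degree

We now prove (c). Here the system no longer factorises, and a single variable $z$ does not suffice. Rescale the weights and $k$ so that $d=2$. All bounds on $\Omega$ below are uniform on $\mathcal P$.

**Three types of node.** A node of degree $d_i$ multiplies its input by the gain

$$\zeta_i=\frac{ke^{-\lambda\delta}}{\lambda+l'+kd_i-g'e^{-\lambda\tau}}.$$

We use the degrees $d$, $d+\eta$ and $\bar d$, and denote their gains by $z$, $\tilde z$ and $y$. All connecting nodes will have degree $\bar d$. For now these degrees are nominal; the missing links are supplied at the end.

Since $u(0)=0$, the denominators have no zeros in $\Omega$ when $\eta>0$ is small and $\bar d$ is large. The unstable modes are then the zeros in $\Omega$ of $\det(1-\operatorname{diag}(\zeta_i)A)$. On $\Omega$ the gains are bounded, $\tilde z/z\to1$ uniformly as $\eta\to0$, and $y\to0$ uniformly as $\bar d\to\infty$. Because $1/\zeta_i$ is affine in $d_i$,

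$$z\tilde z=y\,\ell \tag{7}$$

for a real linear form $\ell$ in $z$ and $\tilde z$.

Eliminating the inner nodes couples the connecting nodes through

$$\psi(z)=H_{CC}+zH_{CI}(1-zH_{II})^{-1}H_{IC}.$$

Take a right coprime fraction of $\psi$ [7, Ch. 6]. This gives real polynomial matrices with

$$\psi=N\chi^{-1},\quad \chi(0)=1,\quad X\chi+YN=1,\quad \det(1-zH_{II})=f\chi_0,$$

where $\chi_0=\det\chi$. The last identity holds because $\chi_0$ is the pole polynomial of a minimal realisation. The hidden part of $(H_{II},H_{IC},H_{CI})$ is determined by the same spaces $\mathcal N,\mathcal N'$ as $\Phi$.

Choose constants in the following order.

1. Take $\theta_z\in(\rho(H_{II}),d)$ so close to $d$ that $1-\theta_zz$ is bounded away from zero on $\Omega$. This uses $u(d)=0$.
2. Take $\theta_{\tilde z}\in(0,d)$ with $\theta_{\tilde z}|\tilde z|\le1/2$ on $\Omega$ for all small $\eta$.
3. Take $\theta_y$ greater than the operator norm of $\psi(z)$ on $|z|\le1/\theta_z$.
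4. Take $\bar d>\theta_y$, exceeding the degrees within $H$ by at least 2, with $\theta_y|y|\le1/2$ on $\Omega$.

In this subsection, put

$$\beta=(1-\theta_zz)(1-\theta_{\tilde z}\tilde z)(1-\theta_yy),\qquad \Psi=\chi-yN=(1-y\psi)\chi.$$

Regarding $\zeta=(z,\tilde z,y)$ as independent variables, use the norm $\|\sum Q_{\mathbf a}\zeta^{\mathbf a}\|=\sum|Q_{\mathbf a}|\theta^{-\mathbf a}$. Both $\chi$ and $\Psi$ are invertible near the closed polydisc with radii $1/\theta_z,1/\theta_{\tilde z},1/\theta_y$. Functions analytic there are norm limits of their Taylor polynomials.

**Positive realisation.** Let $Q$ be a real polynomial with $\|Q-\varepsilon\|\le\varepsilon$. The coefficient of $\zeta^{\mathbf a}$ in $Q/\beta$ is

$$\theta^{\mathbf a}\sum_{\mathbf b\le\mathbf a}Q_{\mathbf b}\theta^{-\mathbf b}\in[0,\,2\varepsilon\theta^{\mathbf a}].$$

It is exactly geometric in each exponent beyond some $L\ge1$. So $Q/\beta$ is a finite nonnegative combination of products with one factor per variable. Each factor is a power of that variable or a tail such as $z^L/(1-\theta_zz)$.

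Realise each product by a path with the corresponding numbers of nodes of the three types, grouped by type. A tail is produced by a loop of weight $\theta_z$, $\theta_{\tilde z}$ or $\theta_y$ on the last node of its group.

Give links between loop-free nodes of the same type a fixed weight strictly between the corresponding $\theta$ and $d$ (or $\bar d$, for type $y$). Give the at most five other interior links a fixed small weight. Split the remaining factor equally between the first and last links. The constant term is a direct link.

The end weights are $O(\sqrt\varepsilon)$ and decay geometrically in $\mathbf a$. Their sum is therefore $O(\sqrt\varepsilon)$, independently of $Q$ and $\eta$. For small $\varepsilon$, all new nodes stay within their nominal degrees. Eliminating the paths extracts only powers of the factors of $\beta$, which do not vanish on $\Omega$.

Now add one auxiliary node of degree $d$ for each connecting node, with a link of weight 1 to that node. Use paths to realise a matrix $Q_0/\beta$ between the auxiliary nodes, and a matrix $Q_1/\beta$ from the connecting nodes to the auxiliary nodes. Up to factors without zeros on $\Omega$, the characteristic function is

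$$f\,\det\begin{pmatrix}\Psi&-y1\\-zQ_1\chi&\beta-zQ_0\end{pmatrix}
=f\,\det\bigl[(\beta-zQ_0)\Psi-zyQ_1\chi\bigr]. \tag{8}$$

We must make the last determinant nonzero on $\Omega$.

**Two approximations.** Let $T_a$ be the Taylor polynomial of $1/\chi_0$ of degree $a\ge2$. Put

$$h=1-\chi_0T_a,\qquad v=1-h+h\tilde z/z.$$

Then $v$ is a polynomial, $z$ divides $v-1$, and $\|v-1\|\to0$ as $a\to\infty$. For fixed $a$, we have $v\to1$ uniformly on $\Omega$ as $\eta\to0$.

By (7), $v=\chi_0T_a+y\ell h/z^2$ as a function of $\lambda$. We also have the matrix identities

$$y\chi_0=(\operatorname{adj}\chi)\,y\chi,\qquad
\chi_0^2=(\operatorname{adj}\chi)(\chi_0\Psi+Ny\chi_0),\qquad
y^2=(yX+Y)\,y\chi-yY\Psi.$$

Hence there are polynomial matrices $V_0,V_1$ such that, as functions of $\lambda$,

$$v^2\,1=V_0\Psi+V_1\,y\chi. \tag{9}$$

Next, there are polynomial matrices $D$ of arbitrarily small norm for which $\Psi+zD$ is invertible on $\Omega$. To see this, subdivide the path $s\mapsto\Psi(sz,y)$, $0\le s\le1$, finely. This writes $\Psi(z,y)\Psi(0,y)^{-1}$ as a finite product of factors close to the identity on a slightly larger polydisc. Each factor is $\exp L_i$, with $L_i$ real analytic and divisible by $z$.

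Replace $L_i$ by a long Taylor polynomial and the exponential by $(1+L_i/p)^p$. For large $p$ these factors are invertible on $\Omega$, because the gains are bounded. The matrix $\Psi(0,y)=1-yH_{CC}$ is also invertible there. The resulting product is the required $\Psi+zD$.

**Choice of the paths.** Fix $\varepsilon$ small enough for the positive realisation, and so small that $\Gamma=\beta1-\varepsilon zJ$ is invertible on $\Omega$. Choose a polynomial $T$ with $\|T\det\Psi-1\|\le1/2$. Set

$$Q_0=\varepsilon J-\Gamma\Bigl(\frac{v^2-1}{z}+DV_0\Bigr)-\varepsilon'TJ\,y\chi\operatorname{adj}\Psi,$$

$$Q_1=\varepsilon'(T\det\Psi)J-\Gamma DV_1.$$

The terms containing $\varepsilon'$ cancel in (8), as in the Youla parametrisation [18]. By (9),

$$(\beta-zQ_0)\Psi-zyQ_1\chi=v^2\,\Gamma\,(\Psi+zD). \tag{10}$$

First choose $\varepsilon'\in(0,\varepsilon)$ small and $a$ large, so that their contributions to each entry of $Q_0-\varepsilon J$ have norm at most $\varepsilon/3$ each. Then choose $\eta$ so small that $v\ne0$ on $\Omega$. This fixes $V_0$ and $V_1$. Finally, take $D$ so small that the entries of $Q_0-\varepsilon J$ and $Q_1-\varepsilon'J$ have norms at most $\varepsilon$ and $\varepsilon'$, respectively.

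Both matrices are now realisable, and (10) is invertible on $\Omega$. Since $1-cz=\Delta(\lambda,c)/\Delta(\lambda,0)$, the zeros of (8) in $\Omega$ are exactly the fixed unstable modes.

**Closure.** Supply the missing degrees by the weighted closure of Sec. 3.3, using $L$ nodes of degree $d$ with loops. The characteristic function becomes $\Delta(\lambda,d-\gamma/L)^{L-1}$ times a determinant of fixed size. As $L\to\infty$, that determinant converges locally uniformly to $\Delta(\lambda,d)$ times the previous characteristic function.

Divide by the fixed factors from part (a). The limit has no zeros in $\Omega$, and all roots in $\Omega$ lie in a bounded set independent of $L$. Also $u(d-\gamma/L)=0$ for large $L$. No further unstable modes therefore arise. ∎

### 4.4. Diffusive coupling

For instantaneous diffusive coupling, including multi-species models [19], the characteristic function is a product over the eigenvalues of the Laplacian $\operatorname{diag}(d_i)-A$. In this case even the inner degrees may differ.

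Take any motif with balanced inner nodes. Choose $d$ above all its degrees, and add a loop of weight $d-d_i$ at each inner node. This gives a $d$-motif, and loops do not affect the Laplacian. By Theorem 1(a), all mobile Laplacian eigenvalues can be placed arbitrarily close to zero.

Hence, if an isolated patch is stable, a motif forces a Turing or wave instability in all balanced embeddings exactly when one of its fixed Laplacian eigenvalues is unstable. For (6) with $\delta=0$, a simple motif needs only simple embeddings: take $d$ to be a large integer and use Theorem 1(c).

## 5. Mesoscale induced instabilities

We take $g'=-3/2$, $l'=1$ and $\tau=5$, as in [1], and set $\delta=\tau$. Then

$$\Delta=\lambda+a-be^{-\lambda\tau},\qquad a=1+kd,\quad b=kc-3/2.$$

A zero in $\Omega$ requires $|\lambda+a|\le|b|$. So $u(c)=0$ if $|b|\le a$ and $b\ne a$.

On the other hand, $u(c)>0$ if $\operatorname{Re}b<0$ and $\omega^2:=|b|^2-a^2\ge0.4$. Indeed, as the common delay increases, zeros meet the imaginary axis only at $\pm i\omega$. There $\operatorname{Re}(d\lambda/d\tau)^{-1}=|b|^{-2}>0$, so they always cross to the right. Taking $\operatorname{Im}b\ge0$ by conjugation, a crossing occurs at the delay $(\arg b-\arctan(\omega/a))/\omega<\pi/\omega<5$.

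**The directed triangle.** Give the link from inner node $i$ to $i+1$ (mod 3) weight $w_i$. Add links of weight $2-w_i$ from $i$ to a single connecting node, and from that node to $i+1$. Take $w_2=w_3=1$ and $0<w_1<2$. The inner degree is 2, and $w_1=1$ gives the triangle of [1].

A localised right eigenvector satisfies $cx_{i+1}=w_ix_i$, so $c^3=w_1$. It also satisfies

$$0=\sum_i(2-w_i)x_i=(2-c)\sum_ix_i.$$

Thus $1+c^{-1}+c^{-2}=0$, which forces $w_1=1$. Reversing all links gives an isomorphic motif, so the same holds for left eigenvectors.

At $k=1/4$ we have $u(2)=u(0)=0$, whereas $c=e^{\pm2\pi i/3}$ gives $\omega^2=7/16$. The symmetric triangle is therefore unstable in every balanced embedding. For every $w_1\ne1$, however close to 1, Theorem 2(c) provides a stable embedding. Approximate symmetry gives no guarantee that holds over all residual graphs.

**The undirected path.** Take a path with $n\ge6$ nodes whose ends are connecting, with $d=2$ and $k=1$. No eigenvector vanishes at an end, so $\Phi=1$.

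The smallest eigenvalue is $-2\cos(\pi/(n+1))<-1.8$. By interlacing, every undirected regular embedding has an eigenvalue below $-1.8$, for which $\omega^2>1.89$. Among undirected networks, the path is thus a motif of the second kind in the sense of [6].

However, $u(2)=0$ and $l'+k(d-1)=2>|g'|$. By Theorem 2(b), some simple 2-regular directed network containing the same path is stable.

## 6. Conclusions

Do, Höfener and Gross showed that symmetric subgraphs impose characteristic instabilities on any surrounding network. We have identified all instabilities with this property, under the hypotheses of Theorem 2. They are exactly those of the left and right localised modes, with multiplicities given by $\Phi$. One residual graph removes all others throughout a compact parameter region. Part (c) of the theorem covers all three motifs tabulated in [1].

The results have limits. They concern linear stability, and the residual graphs are specially designed and may be very large. We give no bound on their size and make no claim about typical networks. The construction with unit weights needs a stable unit disc and, when $\delta>0$, spare degree at the connecting nodes. For $\delta>0$ we have not treated inner nodes of unequal degree, nor irregular embeddings when $u(d)>0$. Bounding the size of the smallest stabilising residual graph would show how much protection an approximate symmetry gives in a network of known size.
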